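\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Koro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Bsp}[Theo]{Example}
\newtheorem{Rem}[Theo]{Remark}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Kp}[1]{\mathscr{K}^{\rm b}({\rm proj}\,#1)}
\newcommand{\D}[1]{\mathscr{D}(#1)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
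\newcommand{\lra}{\longrightarrow}

\title{Derived equivalences for Milnor squares of rings:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compatible tilting (or silting) complexes over three corners of a Milnor square of arbitrary rings patch to a complex over the pullback ring. We determine exactly when this complex is tilting (or silting). If the common target is an Artin algebra and the complex over it is basic, the condition is that the radical of its endomorphism algebra be the sum of the radicals of the images of the other two endomorphism rings. This extends a theorem of Hu and Xi, in which all rings are Artin algebras and the complex over the common target is a sum of shifted projective modules. The latter hypothesis is shown to be superfluous in several cases, for instance if the common target is hereditary. Examples show that it cannot be omitted in general.
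\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be the pullback of ring homomorphisms $A_1\to A_0\leftarrow A_2$, the first of which is surjective. Milnor showed that projective $A$-modules are obtained by patching projective modules over $A_1$ and $A_2$ along $A_0$ (see \cite[Chapter 2]{Milnor}). Versions for complexes were given by Burban and Drozd for nodal algebras (see \cite{BD}), by Chen and Le under a projectivity assumption (see \cite{CL}), and by Land and Tamme for ring spectra (see \cite{LT}). Hu and Xi applied patching to tilting complexes. Their main result \cite[Theorem 3.1]{HX} concerns Artin algebras $A_i$ and basic, radical tilting complexes $T_i$ over $A_i$, such that $T_1$ and $T_2$ both induce $T_0$. It says that, \emph{if $T_0$ is a direct sum of shifts of projective modules}, then the induced map $\End(T_1)\to\End(T_0)$ is surjective and $A$ is derived equivalent to the pullback $B$ of the algebras $B_i:=\End(T_i)$. Under this hypothesis, the equivalence given by $T_0$ only shifts the blocks of $A_0$.

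Here we allow arbitrary rings and arbitrary $T_0$, and give necessary and sufficient conditions for the patched complex to be tilting (see Theorem \ref{main}). In general, two things are required: $B_0$ is the sum of the images $B_1'$ and $B_2'$ of $B_1$ and $B_2$, and the kernel of the multiplication map $B_1\otimes_BB_2\to B_0$ is nilpotent for a natural product. For Artin algebras, the second requirement says that $A$ and $B$ have equally many simple modules. If $A_0$ is an Artin algebra and $T_0$ is basic, then the two requirements together amount to
$$\rad(B_0)=\rad(B_1')+\rad(B_2').$$
The same criteria hold for silting complexes.

As consequences, the theorem of Hu and Xi holds for arbitrary $A_1$ and $A_2$, and needs no condition on the shape of $T_0$ if $A_0$ is hereditary, or if $A_1\to A_0$ is split or homological (see Corollary \ref{automatic}). For Artin algebras, the equality $B_0=B_1'+B_2'$ alone makes $A$ derived equivalent to a pullback of algebras Morita equivalent to the $B_i$ (see Corollary \ref{completion}).

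Several of our tools come from earlier work. The product on $B_1\otimes_BB_2$ is the noncommutative tensor product of Chen and Xi \cite{CX}, who related it to a universal localization of a triangular matrix ring. Universal localizations were described through Verdier quotients by Neeman and Ranicki \cite{NR}. Land and Tamme \cite[Section 1]{LT} constructed a derived version of this ring and used it to decide when perfect complexes patch. They also observed that it suffices to have the kernel above in the Jacobson radical. Thus, for tilting complexes, the equivalence of (1) and (2) in Theorem \ref{main} is close to their results, and we follow their strategy in Proposition \ref{quotient}. Our main additions are conditions (3)--(5) of that theorem, its silting version, the corollaries and the counterexamples.

Section \ref{sect2} contains notation and lemmas on silting objects, change of rings and pullback squares. In Section \ref{sect3}, we state and prove the main theorem and derive its corollaries. In Section \ref{sect4}, we use quivers with relations to show that the theorem of Hu and Xi becomes false when the hypothesis on $T_0$ is deleted, whatever homomorphisms between the $B_i$ are used. We also show that changing the multiplicities of the summands of the $T_i$ need not produce a tilting patching.

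\section{Preliminaries}\label{sect2}

All rings are unital algebras over a fixed commutative ring $R$, for example $R=\mathbb Z$, and all homomorphisms are $R$-linear. By an \emph{Artin algebra} we mean an algebra of finite length over $R$. Modules are right modules, and $gf$ means first $f$ and then $g$. For a ring $\Gamma$, we write $\rad(\Gamma)$ for its Jacobson radical, $\D{\Gamma}$ for the derived category of all modules, and $\Kp{\Gamma}$ for the homotopy category of bounded complexes of finitely generated projective modules.

\subsection{Tilting and silting objects}

Let $\cT$ be a triangulated category. We write $\Hom(X,Y[>0])=0$ if $\Hom(X,Y[n])=0$ for all $n>0$. An object $P$ is \emph{presilting} if $\Hom(P,P[>0])=0$. It is \emph{silting} if, in addition, the thick subcategory $\thick(P)$ generated by $P$ is $\cT$. A silting object is \emph{tilting} if $\Hom(P,P[n])=0$ also for $n<0$. Silting and tilting complexes over $\Gamma$ are such objects of $\Kp{\Gamma}$. By Rickard's theorem \cite{Rickard}, a ring is derived equivalent to the endomorphism ring of any tilting complex over it.

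For $P$ presilting, put
$$\cP:=\add(P),\qquad \cP^-:=\bigcup_{n\ge0}\cP[-n]*\cdots*\cP,\qquad \cP^+:=\bigcup_{n\ge0}\cP*\cdots*\cP[n],$$
where $\mathcal X*\mathcal Y$ consists of the objects $Z$ in triangles $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. We use the following facts freely (see \cite[Section 2.4]{IY}):
$$\thick(P)=\bigcup_{n\geq 0}\cP[-n]*\cdots*\cP[n]=\cP^-*\cP^+[1],\qquad \Hom(\cP^-,\cP^+[1])=0,$$
$$\cP^+=\{Y\in\thick(P)\mid \Hom(P,Y[>0])=0\}.$$

In a Krull--Schmidt category, $|X|$ denotes the number of isomorphism classes of indecomposable summands of $X$. So $|\Gamma|$ is the number of simple modules of an Artin algebra $\Gamma$. The number $|P|$ is the same for all silting objects $P$ of a Krull--Schmidt triangulated category (see \cite[Section 2]{AI}).

\begin{Lem}\label{rightexact}
Let $G:\cT\to\cT'$ be a triangle functor, and let $P\in\cT$ and $P'\in\cT'$ satisfy $\Hom(P',GP[>0])=0$. Assume one of the following.

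{\rm (a)} $P$ is silting in $\cT$.

{\rm (b)} $\cT=\cT'=\D{\Gamma}$, $P=P'$ is a silting complex over $\Gamma$, and $G$ preserves coproducts.

\noindent If $\Hom(P,Y[>0])=0$, then $\Hom(P',GY[>0])=0$, and the map
$$\Hom(P,Y)\otimes_{\End(P)}\Hom(P',GP)\lra\Hom(P',GY),\qquad f\otimes g\mapsto G(f)g,$$
is bijective. In case {\rm (a)}, the $\End(P)$-module $\Hom(P,Y)$ is finitely generated.
\end{Lem}

\begin{proof}
In case (a), $Y\in\cP^+$. In case (b), the usual cellular approximation writes $Y$ as the homotopy colimit of a sequence $0=Y_0\to Y_1\to\cdots$ in which the cone of $Y_m\to Y_{m+1}$ is a coproduct of copies of $P[m]$. The first assertion follows in both cases.

There are triangles $Y'\to Q_0\to Y\to Y'[1]$ and $Y''\to Q_1\to Y'\to Y''[1]$ in which $Y'$ and $Y''$ satisfy the same hypothesis as $Y$. Here $Q_0,Q_1$ lie in $\cP$ in case (a), and are coproducts of copies of $P$ in case (b). By the first assertion, both $\Hom(P,-)$ and $\Hom(P',G-)$ turn $Q_1\to Q_0\to Y\to0$ into an exact sequence. The displayed map is bijective for $Q_0$ and $Q_1$, hence for $Y$. Finite generation follows from the same sequence.
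\end{proof}

Part (1) of the next lemma is a form of Nakayama's lemma (compare \cite[Section 1]{LT}). Part (2) is a form of Bondarko's nilpotence result for weight complexes (see \cite[Section 3]{Bondarko}).

\begin{Lem}\label{nakayama}
Let $\Psi:\cQ\to\cQ'$ be a triangle functor and $P$ a silting object of $\cQ$. Suppose that $\Psi P$ is presilting and that $\End(P)\to\End(\Psi P)$ is surjective with kernel $J$.

$(1)$ $\Psi$ annihilates no nonzero object if and only if $J\subseteq\rad\End(P)$.

$(2)$ If $J=0$, then the kernel of $\End(X)\to\End(\Psi X)$ is nilpotent for every $X\in\cQ$.
\end{Lem}

\begin{proof}
(1) For $x\in J$, the functor $\Psi$ annihilates the cone of $1+x$. If all these cones are zero, then $1+J$ consists of units, and $J\subseteq\rad\End(P)$. Conversely, assume this inclusion and let $X\neq0$. After a shift, $X\in\cP^+$ and $M:=\Hom(P,X)\ne0$. By Lemma \ref{rightexact}, $M$ is finitely generated and $\Hom(\Psi P,\Psi X)\simeq M/MJ\ne0$.

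(2) Let $Z\in\cP^-$ and $Y\in\cP^+$. Choose triangles $Z\to Q_0\to Z'\to Z[1]$ and $Z'\to Q_1\to Z''\to Z'[1]$ with $Q_0,Q_1\in\cP$ and $Z',Z''\in\cP^-$. The sequence
$$\Hom(Q_1,Y)\lra\Hom(Q_0,Y)\lra\Hom(Z,Y)\lra0$$
is exact, and so is the corresponding sequence for the images under $\Psi$. By Lemma \ref{rightexact}, $\Psi$ is bijective on the first two terms. Hence it is bijective on $\Hom(Z,Y)$.

Now let $f\in\End(X)$ with $\Psi f=0$, and let $g:Z\to X$ with $Z\in\cP^-[m]$. Take a triangle $X'\to X\to X''\to X'[1]$ with $X'\in\cP^-[m-1]$ and $X''\in\cP^+[m]$. By the preceding paragraph, the composite of $fg$ with $X\to X''$ is zero. So $fg$ factors through an object of $\cP^-[m-1]$. Choose $n\ge 0$ with $X\in\cP^-[n]\cap\cP^+[-n]$. Starting from $g=1_X$, we see that any product of $2n+1$ elements of the kernel factors through an object of $\cP^-[-n-1]$. Such an object has no nonzero morphism to $X$.
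\end{proof}

We also need a basic fact on silting reduction (compare \cite[Section 3]{IY}).

\begin{Lem}\label{reduction}
If $E\oplus U$ is presilting in $\cT$, then $\Hom_{\cT}(U,U[n])\to\Hom_{\cT/\thick(E)}(U,U[n])$ is surjective for all $n\ge0$.
\end{Lem}

\begin{proof}
Write a morphism in the quotient as $u^{-1}f$, with $f:U\to Y$ and a triangle $U[n]\stackrel{u}{\to}Y\to S\to U[n+1]$, where $S\in\thick(E)$. Put $\cE:=\add(E)$ and take a triangle $S'\to S\to S''\to S'[1]$ with $S'\in\cE^-$ and $S''\in\cE^+[1]$. As $\Hom(U,S'')=0$, the composite $U\to Y\to S$ factors through $S'$. As $\Hom(S',U[n+1])=0$, the map $S'\to S$ lifts to $Y$. Thus $f=ug+f'$ with $g:U\to U[n]$ and with $f'$ factoring through $S'$. In the quotient, $u^{-1}f=g$.
\end{proof}

\subsection{Endomorphism rings under change of rings}

A surjection of rings need not induce a surjection between endomorphism rings of tilting complexes (see Example \ref{ex1}). The next lemma is a substitute. Observe that if an Artin algebra is a product of division rings, then so is each of its subalgebras, since a subalgebra is an Artin algebra without nonzero nilpotent elements.

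\begin{Lem}\label{top}
Let $\Gamma\to\Gamma'$ be a surjective ring homomorphism, and let $U$ be a silting complex over $\Gamma$ such that $U':=U\otimes_\Gamma\Gamma'$ is silting. Let $\eta:\End(U)\to\End(U')$ be the induced map. If $g:\End(U')\to D$ is a surjective homomorphism onto an Artin algebra which is a product of division rings, then $g\eta$ is surjective.
\end{Lem}

\begin{proof}
Let $I$ be the kernel of $\Gamma\to\Gamma'$, and let $G:=-\otimes^{\mathbf L}_\Gamma I[1]:\D{\Gamma}\to\D{\Gamma}$. There is a triangle $U\to U'\to GU\to U[1]$, natural in $U$, and $\Hom_{\D{\Gamma}}(U,U'[n])\simeq\Hom_{\D{\Gamma'}}(U',U'[n])$. Hence $\Hom(U,GU[>0])=0$, and the $\End(U)$-bimodule $N:=\Hom(U,GU)$ is the cokernel of $\eta$. Repeated use of Lemma \ref{rightexact}(b) gives
$$N^{\otimes n}\simeq\Hom(U,G^nU),$$
with tensor powers over $\End(U)$. If the terms of $U$ lie in degrees $a,\dots,b$, then $G^nU$ has no cohomology above degree $b-n$. Therefore $N^{\otimes n}=0$ for $n>b-a$.

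Let $D'$ be the image of $g\eta$. The bimodule $D/D'$ is a quotient of $N$. Each primitive idempotent $e$ of $D'$ is central in $D$. So $eD/eD'$ is a bimodule over the division ring $eD'$, and a tensor power of it vanishes. This forces $eD=eD'$ for every $e$, that is, $D=D'$.
\end{proof}

\subsection{Complexes over pullback squares of rings}\label{setup}

A \emph{square} $\bA$ consists of homomorphisms $A_1\stackrel{\pi_1}{\lra}A_0\stackrel{\pi_2}{\longleftarrow}A_2$ and their pullback
$$A:=\{(a_1,a_2)\in A_1\times A_2\mid\pi_1(a_1)=\pi_2(a_2)\}.$$
We call it \emph{exact} if $A_0=\pi_1(A_1)+\pi_2(A_2)$. It is a \emph{Milnor square} if $\pi_1$ or $\pi_2$ is surjective.

For an exact square, $C(\bA):=A_1\otimes_AA_2$ is a ring with product
\begin{equation}\label{product}
(a_1\otimes a_2)(a_1'\otimes a_2')=a_1c_1\otimes a_2'+a_1\otimes c_2a_2',\quad\mbox{where }\ \pi_2(a_2)\pi_1(a_1')=\pi_1(c_1)+\pi_2(c_2),
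\end{equation}
and $a_1\otimes a_2\mapsto\pi_1(a_1)\pi_2(a_2)$ is a surjective ring homomorphism $C(\bA)\to A_0$. This is due to Chen and Xi \cite{CX}, and also follows from the proof of Proposition \ref{quotient}. We put
$$J(\bA):=\Ker\big(C(\bA)\to A_0\big).$$

If $\pi_1(a_1)=0$, then $(a_1,0)\in A$, and so $a_1\otimes a_2=0$. The same holds if $\pi_2(a_2)=0$. Moreover, $A$ maps onto $\pi_1(A_1)\cap\pi_2(A_2)$. Hence \emph{$C(\bA)$ and $J(\bA)$ do not change when $A_1$ and $A_2$ are replaced by their images in $A_0$}. In particular, $J(\bA)=0$ for every Milnor square.

A \emph{silting datum} over a square $\bA$ consists of silting complexes $T_i$ over $A_i$ for $i=0,1,2$, and isomorphisms $h_i:T_i\otimes_{A_i}A_0\to T_0$ in $\Kp{A_0}$ for $i=1,2$. It is a \emph{tilting datum} if all $T_i$ are tilting. A datum defines a square $\bB$ by
$$B_i:=\End(T_i),\qquad\eta_i:B_i\lra B_0,\quad b\mapsto h_i(b\otimes A_0)h_i^{-1}.$$
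Its pullback is denoted by $B$. The \emph{trivial datum} has $T_i=A_i$ and canonical $h_i$; for it, $\bB=\bA$.

A \emph{patching} of a datum is a complex $T\in\Kp{A}$ which admits isomorphisms $\mu_i:T\otimes_AA_i\to T_i$ in $\Kp{A_i}$ with $h_1(\mu_1\otimes A_0)=h_2(\mu_2\otimes A_0)$. If $\bA$ is a Milnor square and the $h_i$ are isomorphisms of complexes, then the degreewise Milnor patching used in \cite{HX} is a patching in this sense.

To study patchings, we use the ring and the category
$$\Lambda:=\begin{pmatrix}A_1&0\\A_0&A_2\end{pmatrix},\qquad\cT:=\Kp{\Lambda}.$$
Let $\varepsilon_1,\varepsilon_2$ be the diagonal idempotents. For $i=1,2$, the functor $j_i:=-\otimes_{A_i}\varepsilon_i\Lambda:\Kp{A_i}\to\cT$ is fully faithful. Let $\rho_i:\cT\to\Kp{A_i}$ be induction along the projection $\Lambda\to A_i$. Then $\rho_ij_i\simeq{\rm id}$ and $\rho_1j_2=0=\rho_2j_1$. Finally, define
$$\Phi:=-\otimes_\Lambda\binom{A_0}{A_0}:\cT\lra\Kp{A_0},\qquad\cC:=\{Y\in\cT\mid\Phi Y=0\}.$$
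We have $\Phi j_i\simeq-\otimes_{A_i}A_0$. Since $\varepsilon_1\Lambda\varepsilon_2=0$ and $\varepsilon_2\Lambda\varepsilon_1=A_0$, the Hom complexes satisfy
\begin{equation}\label{homs}
\Hom^\bullet(j_2Y_2,j_1Y_1)=0,\qquad
\Phi:\Hom^\bullet(j_1Y_1,j_2Y_2)\stackrel{\simeq}{\lra}\Hom^\bullet(Y_1\otimes_{A_1}A_0,Y_2\otimes_{A_2}A_0).
\end{equation}

Given a silting datum, put $X_i:=j_iT_i$. By \eqref{homs}, $X_1\oplus X_2$ is silting in $\cT$. We identify $\End(X_i)$ with $B_i$, and $\Hom(X_1,X_2)$ with $B_0$ by means of $\Phi$, $h_1$ and $h_2$. Let $s:X_1\to X_2$ correspond to $1\in B_0$, so that $b_2sb_1$ corresponds to $\eta_2(b_2)\eta_1(b_1)$. Its mapping cone $E$ lies in $\cC$ and fits into a triangle
\begin{equation}\label{cone}
X_1\stackrel{s}{\lra}X_2\stackrel{t}{\lra}E\stackrel{p}{\lra}X_1[1].
\end{equation}

\begin{Lem}\label{MV}
$(1)$ $\Hom(E,E[n])=0$ for $n\ge2$, and $\Hom(E,E[1])\simeq B_0/(\eta_1(B_1)+\eta_2(B_2))$. Thus $E$ is presilting if and only if $\bB$ is exact.

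$(2)$ There is a surjective ring homomorphism $\End(E)\to B$, $f\mapsto(f_1,f_2)$, with $pf=f_1[1]p$ and $ft=tf_2$. Its kernel has square zero.

$(3)$ For a tilting datum, this map is bijective and $\Hom(E,E[n])=0$ for $n<0$.
\end{Lem}

\begin{proof}
By \eqref{homs}, the complex $\Hom^\bullet(E,E)$ has the subcomplex $\Hom^\bullet(X_1[1],X_2)$, which is an ideal of square zero. The quotient is $\Hom^\bullet(X_1[1],X_1[1])\times\Hom^\bullet(X_2,X_2)$. This gives exact sequences
$$\Hom(T_0,T_0[n-1])\lra\Hom(E,E[n])\lra\bigoplus_{i=1}^2\Hom(T_i,T_i[n])\lra\Hom(T_0,T_0[n]),$$
which form a long exact sequence. For $n=0$, the last map is $(b_1,b_2)\mapsto\eta_1(b_1)-\eta_2(b_2)$ up to sign. All assertions follow.
\end{proof}

\section{Derived equivalences for Milnor squares of rings}\label{sect3}

\subsection{General result}

With the notation of Subsection \ref{setup}, our criterion reads as follows.

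\begin{Theo}\label{main}
Let $A_1\stackrel{\pi_1}{\lra}A_0\stackrel{\pi_2}{\longleftarrow}A_2$ be ring homomorphisms with $\pi_1$ surjective and with pullback $A$. Every silting datum over this square has a patching $T$, unique up to isomorphism, and the following are equivalent.

$(1)$ $T$ is a silting complex over $A$.

$(2)$ $B_0=\eta_1(B_1)+\eta_2(B_2)$ and $J(\bB)\subseteq\rad C(\bB)$.

$(3)$ $B_0=\eta_1(B_1)+\eta_2(B_2)$ and $J(\bB)$ is nilpotent.

\noindent If $A_0$, $A_1$ and $A_2$ are Artin algebras, then $(1)$ is equivalent to

$(4)$ $B_0=\eta_1(B_1)+\eta_2(B_2)$ and $|A|=|B|$.

\noindent If $A_0$ is an Artin algebra and $T_0$ is basic, with $A_1$ and $A_2$ arbitrary, then $(1)$ is equivalent to

$(5)$ $\rad(B_0)=\rad(\eta_1(B_1))+\rad(\eta_2(B_2))$.

\noindent For a tilting datum, $\End(T)\simeq B$, and $(1)$ holds if and only if $T$ is tilting. In this case $A$ and $B$ are derived equivalent.
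\end{Theo}

The patching may look like only one of many possible ways to compare $A$ and $B$. However, the number of simple modules is a derived invariant. So (4) shows that, for a tilting datum over Artin algebras with $\bB$ exact, $A$ and $B$ are not derived equivalent at all unless $T$ is tilting.

The proof rests on two propositions. In both of them, $\bA$ is an arbitrary square.

\begin{Prop}\label{quotient}
Suppose that a silting datum over $\bA$ is given and that $\bB$ is exact. Put $\cQ:=\cT/\thick(E)$.

$(1)$ $X_1$ is silting in $\cQ$, and there is a ring isomorphism $C(\bB)\simeq\End_{\cQ}(X_1)$ under which $\Phi$ induces the canonical map $C(\bB)\to B_0$.

$(2)$ $\thick(E)=\cC$ if and only if $J(\bB)\subseteq\rad C(\bB)$.
\end{Prop}

\begin{proof}
Part (2) follows from (1) and Lemma \ref{nakayama}(1), applied to the functor $\cQ\to\Kp{A_0}$ induced by $\Phi$.

We prove (1). The map $s$ is invertible in $\cQ$, so $X_1$ generates $\cQ$. We shall compute $\Hom_{\cQ}(X_2,X_1[n])$ for $n\geq0$. By \eqref{homs} and \eqref{cone}, composition with $p$ and $t$ gives
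\begin{equation}\label{pt}
\Hom(E,X_1[n+1])\simeq\Hom(T_1,T_1[n]),\qquad\Hom(X_2,E[n])\simeq\Hom(T_2,T_2[n]).
\end{equation}
These groups vanish for $n>0$. For $n=0$ they are $B_1$ and $B_2$, on which $\End(E)$ acts through its quotient $B$.

Starting with $Y_0:=X_1$, construct triangles in $\D{\Lambda}$
$$Y_m\stackrel{u_m}{\lra}Y_{m+1}\stackrel{q_m}{\lra}E_m[m]\stackrel{w_m}{\lra}Y_m[1]\qquad(m\ge0),$$
where $E_m$ is a coproduct of copies of $E$ and $\Hom(E[m],w_m)$ is surjective. Then $\Hom(E[l],Y_m[1])=0$ for all $l<m$. For $m=0$ this is \eqref{pt}, and the induction step holds because $E$ is compact and presilting. So the homotopy colimit $L$ of the $Y_m$ receives no nonzero morphism from a shift of $E$. The cone of $X_1\to L$ lies in the localizing subcategory $\Loc(E)$ generated by $E$. By Neeman's theorem \cite[Theorem 2.1]{Neeman}, the functor $\cQ\to\D{\Lambda}/\Loc(E)$ is fully faithful. Hence
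$$\Hom_{\cQ}(X_2,X_1[n])\simeq\Hom(X_2,L[n])\simeq\varinjlim_m\Hom(X_2,Y_m[n]).$$
For $n>0$, all terms on the right vanish by \eqref{homs} and \eqref{pt}. Thus $X_1$ is silting in $\cQ$.

Let $n=0$. By \eqref{pt}, the direct system is constant from $m=2$ on, and $\Hom(X_2,Y_2)$ is the cokernel of
\begin{equation}\label{coker}
\Hom(X_2,E_1)\lra\Hom(X_2,Y_1)\simeq\Hom(X_2,E_0).
\end{equation}
By construction, the sequence
$$\Hom(E,E_1)\lra\Hom(E,E_0)\lra\Hom(E,X_1[1])\lra0$$
is a free presentation over $\End(E)$. Tensoring its first map with $\Hom(X_2,E)$ gives \eqref{coker}. Therefore
$$\Hom_{\cQ}(X_2,X_1)\simeq\Hom(E,X_1[1])\otimes_{\End(E)}\Hom(X_2,E)\simeq B_1\otimes_BB_2.$$

To make this explicit, let $b_1\in B_1$ and choose $g:E\to E_0$ with $w_0g=b_1[1]p$. Completing to a morphism of triangles, we get $v:X_2\to Y_1$ with $vs=u_0b_1$ and $q_0v=gt$. So $b_1\otimes b_2$ corresponds to $u_0^{-1}vb_2=b_1s^{-1}b_2$. We obtain an additive bijection
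$$\theta:B_1\otimes_BB_2\lra\End_{\cQ}(X_1),\qquad b_1\otimes b_2\mapsto b_1s^{-1}b_2s.$$
If $\eta_2(b_2)\eta_1(b_1')=\eta_1(c_1)+\eta_2(c_2)$, then $b_2sb_1'=sc_1+c_2s$, and hence
$$\theta(b_1\otimes b_2)\,\theta(b_1'\otimes b_2')=b_1c_1s^{-1}b_2's+b_1s^{-1}c_2b_2's.$$
This is the product \eqref{product}. Finally, $\Phi$ sends $\theta(b_1\otimes b_2)$ to $\eta_1(b_1)\eta_2(b_2)$.
\end{proof}

For Artin algebras, a construction going back to Bongartz \cite{Bongartz} supplies the summands which $E$ lacks.

\begin{Prop}\label{artin}
Suppose that a silting datum over a square $\bA$ of Artin algebras is given and that $\bB$ is exact. Then there is $U'\in\cC$ such that $E\oplus U'$ is silting in $\cC$, and
$$\rho_1U'\in\add(T_1[1]),\qquad\rho_2U'\in\add(T_2),\qquad|E\oplus U'|=|B_1|+|B_2|-|B_0|.$$
Consequently,
\begin{equation}\label{count}
J(\bB)\subseteq\rad C(\bB)\iff|B|+|B_0|=|B_1|+|B_2|.
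\end{equation}
\end{Prop}

Taking the trivial datum, we see that \eqref{count} holds for \emph{every} exact square of Artin algebras.

\begin{proof}
The category $\cT$ is Krull--Schmidt, with Hom groups of finite length. Put $X:=X_1\oplus X_2$ and choose a triangle
$$X\lra U\lra E^m\stackrel{w}{\lra}X[1]$$
with $\Hom(E,w)$ surjective. The objects $X$ and $E$ are presilting. By \eqref{cone}, $\Hom(X,E[>0])=0$ and $\Hom(E,X[n])=0$ for $n\geq2$. The long exact sequences now give
$$\Hom(U,E[>0])=\Hom(X,U[>0])=\Hom(E,U[>0])=0,$$
and then $\Hom(U,U[>0])=0$. As $X\in\thick(E\oplus U)$, the object $E\oplus U$ is silting in $\cT$. In particular, $|E\oplus U|=|X|=|B_1|+|B_2|$.

The triangle $T_2\to\rho_2U\to T_2^m\to T_2[1]$ splits, so $\rho_2U\in\add(T_2)$. The map $\binom{p}{0}:E\to X[1]$ factors through $w$ and is sent to an isomorphism by $\rho_1$. Thus $\rho_1w$ is a split epimorphism, and $\rho_1U$ is a summand of $\rho_1E^m\simeq T_1^m[1]$.

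In $\cQ$ we have $U\simeq X\simeq X_1\oplus X_1$. By Lemma \ref{reduction} and Proposition \ref{quotient}(1), the composite
$$\End_{\cT}(U)\lra\End_{\cQ}(U)\lra\End(\Phi U)\simeq M_2(B_0)$$
is surjective. Write $U=U'\oplus U''$, where $U'\in\cC$ and $U''$ has no nonzero summand in $\cC$. Then $\End(U'')\to\End(\Phi U'')\simeq M_2(B_0)$ is surjective. Its kernel contains no nonzero idempotent and is therefore nilpotent. Hence $|U''|=|B_0|$, and $E':=E\oplus U'$ satisfies $|E'|=|B_1|+|B_2|-|B_0|$.

By Lemma \ref{reduction}, $U''$ is silting in $\cT/\thick(E')$, and its endomorphism ring there is a quotient of $\End_{\cT}(U'')$. This quotient also maps onto $\End(\Phi U'')$ with nilpotent kernel. By Lemma \ref{nakayama}(1), $\thick(E')=\cC$. So $E'$ is silting in $\cC$.

It follows that the summand $E$ of $E'$ generates $\cC$ if and only if $|E|=|E'|$. Since $|E|=|B|$ by Lemma \ref{MV}(2), Proposition \ref{quotient}(2) yields \eqref{count}.
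\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Let $E_A=(\varepsilon_1\Lambda\to\varepsilon_2\Lambda)$ be the cone \eqref{cone} for the trivial datum. It is a complex of $A$-$\Lambda$-bimodules, so it defines a triangle functor
$$\Theta:=-\otimes_AE_A:\Kp{A}\lra\cT.$$
By Lemma \ref{MV}, $\Theta$ is bijective on $\Hom(A,A[n])$ for all $n$. Hence it is fully faithful. Since $\Kp{A}$ is idempotent complete, the essential image of $\Theta$ is $\thick(E_A)$. This equals $\cC$ by Proposition \ref{quotient}(2), because $J(\bA)=0$. Thus
$$\Theta:\Kp{A}\stackrel{\simeq}{\lra}\cC.$$

For $T\in\Kp{A}$, the complex $\Theta T$ is the cone of the map $s_T:j_1(T\otimes_AA_1)\to j_2(T\otimes_AA_2)$ which corresponds under \eqref{homs} to the identity of $T\otimes_AA_0$. So $T$ is a patching if and only if the morphisms $s_T$ and $s$ are isomorphic. This is equivalent to $\Theta T\simeq E$. Indeed, by \eqref{homs} an isomorphism of the cones extends to a morphism of triangles, and applying $\rho_1$ and $\rho_2$ shows that its other two components are invertible. Hence a patching $T$ exists and is unique up to isomorphism.

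The assertions on tilting data now follow from Lemma \ref{MV}(3) and Rickard's theorem.

$(1)\Leftrightarrow(2)$. The complex $T$ is silting if and only if $E$ is presilting and $\thick(E)=\cC$. Apply Lemma \ref{MV}(1) and Proposition \ref{quotient}(2).

$(1)\Rightarrow(3)$. The square $\bB$ is exact and $\thick(E)=\cC=\thick(E_A)$. So the given datum and the trivial datum have the same quotient $\cQ=\cT/\cC$. By Proposition \ref{quotient}(1) for the trivial datum, the functor $\cQ\to\Kp{A_0}$ and the object $P=\varepsilon_1\Lambda$ satisfy the hypotheses of Lemma \ref{nakayama}(2). Hence the kernel of $\End_{\cQ}(X_1)\to\End(\Phi X_1)$ is nilpotent. By Proposition \ref{quotient}(1) for the given datum, this kernel is $J(\bB)$.

$(3)\Rightarrow(2)$ is clear.

$(2)\Leftrightarrow(4)$. As $J(\bA)=0$, \eqref{count} gives $|A|=|A_1|+|A_2|-|A_0|$. Moreover, $|A_i|=|T_i|=|B_i|$. Now apply \eqref{count} to $\bB$.

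For the rest of the proof, let $A_0$ be an Artin algebra and let $T_0$ be basic. Put
$$B_i':=\eta_i(B_i),\qquad B':=B_1'\cap B_2',\qquad r_0:=\rad(B_0),\qquad r_i:=\rad(B_i')\quad(i=1,2).$$
The Artin algebra $B_0/r_0$ is a product of division rings, and so are its subalgebras. Hence $r_i=B_i'\cap r_0$. Lemma \ref{top}, applied to $\pi_1$ and $T_1$, gives
\begin{equation}\label{modrad}
B_0=B_1'+r_0.
\end{equation}

$(5)\Rightarrow(2)$. By \eqref{modrad} and (5), $B_0=B_1'+r_2$. Thus $\bB$ is exact and $B_2'=B'+r_2$. The maps $B_1'\to B_0/r_0$ and $B'\to B_2'/r_2$ are therefore surjective, and their kernels are nilpotent. So $|B_1'|=|B_0|$ and $|B'|=|B_2'|$. By \eqref{count}, the square $\bB'$ of inclusions $B_1'\to B_0\leftarrow B_2'$ satisfies $J(\bB')\subseteq\rad C(\bB')$. This is (2), because $C(\bB)=C(\bB')$ and $J(\bB)=J(\bB')$.

$(1)\Rightarrow(5)$. The projection $A\to A_2$ is surjective, and $\End(T)\to B_2$ factors through $B$. Apply Lemma \ref{top} to this projection, the silting complex $T$ and the surjection $B_2\to B_2'/r_2$. We get $B_2'=B'+r_2$. Since $\bB$ is exact, it follows that $B_0=B_1'+r_2$. Intersecting with $r_0$ gives $r_0=r_1+r_2$.
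\end{proof}

\begin{Rem}
Condition (5) does not depend on the choice of $h_1$ and $h_2$. Up to an inner automorphism of $B_0$, another choice replaces $(B_1',B_2')$ by $(B_1',uB_2'u^{-1})$ for a unit $u$ of $B_0$. Assume (5). Any $z\in r_0^n$ with $n\ge1$ can be written as $z_1-z_2$ with $z_i\in r_i$. Then $(1+z)(1+z_2)=1+z_1+zz_2$, and so
$$1+z\in(1+z_1)(1+r_0^{n+1})(1+z_2)^{-1}.$$
By \eqref{modrad} and induction on $n$, we get $u=u_1u_2$ with $u_i$ a unit of $B_i'$. Hence $r_1+ur_2u^{-1}=u_1(r_1+r_2)u_1^{-1}=r_0$.

Consequently, if $A_0$ is an Artin algebra and $T_0$ is basic, then (5) holds if and only if there is \emph{some} silting complex over $A$ which induces $T_1$ and $T_2$.
\end{Rem}

If Morita equivalences are allowed, the numerical condition in (4) can be dropped.

\begin{Koro}\label{completion}
Suppose that a tilting datum over a Milnor square of Artin algebras satisfies $B_0=\eta_1(B_1)+\eta_2(B_2)$. Then its patching $T$ is a summand of a tilting complex $\widetilde T$ over $A$ with $\add(\widetilde T\otimes_AA_i)=\add(T_i)$ for $i=0,1,2$. Hence $A$ is derived equivalent to the pullback $\widetilde B$ of an exact square $\widetilde B_1\to\widetilde B_0\leftarrow\widetilde B_2$, where $\widetilde B_i$ is Morita equivalent to $B_i$ and $B\simeq e\widetilde Be$ for an idempotent $e$.
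\end{Koro}

\begin{proof}
Take $U'$ as in Proposition \ref{artin}, and $\widetilde T$ with $\Theta\widetilde T\simeq E\oplus U'$. Then $\widetilde T$ is silting and has $T$ as a summand. Since $\rho_1\Theta\simeq(-\otimes_AA_1)[1]$ and $\rho_2\Theta\simeq-\otimes_AA_2$, we have $\add(\widetilde T\otimes_AA_i)=\add(T_i)$ for $i=1,2$, and hence for $i=0$. So the complexes $\widetilde T\otimes_AA_i$ form a tilting datum with patching $\widetilde T$. Apply Theorem \ref{main} to this datum.
\end{proof}

\subsection{Special case: the new square is a Milnor square}

We now ask when the full conclusion of \cite[Theorem 3.1]{HX} holds, including the surjectivity of $\eta_1$. Fix a surjection $\pi_1:A_1\to A_0$, tilting complexes $T_1$ and $T_0$, and an isomorphism $h_1:T_1\otimes_{A_1}A_0\to T_0$. Let $F_i:\D{A_i}\to\D{B_i}$ be a derived equivalence with $H^nF_i\simeq\Hom(T_i,-[n])$, for $i=0,1$.

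\begin{Prop}\label{surjective}
The following are equivalent.

{\rm (a)} $\eta_1$ is surjective.

{\rm (b)} The patching is tilting for every choice of $A_2$, $\pi_2$, $T_2$ and $h_2$ giving a tilting datum.

\noindent Suppose that $A_0$ is an Artin algebra and $T_0$ is basic, and put $S:=F_0^{-1}(B_0/\rad(B_0))$. Then {\rm (a)} is also equivalent to

{\rm (c)} The restriction map $\Hom_{\D{A_0}}(S,S[1])\to\Hom_{\D{A_1}}(S,S[1])$ is injective.
\end{Prop}

\begin{proof}
If (a) holds, then $\bB$ is a Milnor square, so it is exact and $J(\bB)=0$. Theorem \ref{main} gives (b). Conversely, take $(A_2,\pi_2,T_2,h_2)=(A_1,\pi_1,T_1,h_1)$. The exactness of $\bB$ is then (a).

For $Y\in\D{A_0}$, adjunction identifies the $B_1$-module $H^nF_1(Y_{A_1})$ with the restriction of $H^nF_0(Y)$ along $\eta_1$. Let $\xi$ be a short exact sequence of $B_0$-modules, and restrict the triangle $F_0^{-1}(\xi)$ to $A_1$. By this identification, $F_1$ sends the result to the restriction of $\xi$ along $\eta_1$. Thus (c) says that every non-split extension of two finitely generated semisimple $B_0$-modules remains non-split over $B_1$. In particular, (a) implies (c).

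Suppose that $\eta_1$ is not surjective, and use the notation of \eqref{modrad}. By \eqref{modrad}, $K:=r_1+r_0^2$ is an ideal of $B_0$. If $K=r_0$, then $r_0=r_1+r_0^n$ for all $n$, whence $r_0=r_1$ and $B_0=B_1'$. So $K\neq r_0$, and
$$0\lra r_0/K\lra B_0/K\lra B_0/r_0\lra0$$
is a non-split extension of semisimple $B_0$-modules. It splits over $B_1$, because $r_1$ annihilates its middle term. Hence (c) fails.
\end{proof}

\begin{Koro}\label{automatic}
Suppose that a tilting datum is given over a square of rings with $\pi_1$ surjective, where $A_0$ is an Artin algebra and $T_0$ is basic. Then $\eta_1$ is surjective, and $A$ is derived equivalent to $B$, in each of the following cases.

$(1)$ $T_0$ is a direct sum of shifts of projective modules.

$(2)$ $A_0$ is hereditary.

$(3)$ $\pi_1$ has a section which is a ring homomorphism.

$(4)$ $\pi_1$ is homological, that is, the restriction functor $\D{A_0}\to\D{A_1}$ is fully faithful.
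\end{Koro}

\begin{proof}
We verify Proposition \ref{surjective}(c). In cases (3) and (4), the restriction functor is faithful. In cases (1) and (2), $S$ is a finite direct sum of shifts of modules, and $\Hom(S,S[1])$ is a direct sum of groups $\Hom_{A_0}$ and $\Ext^1_{A_0}$ between these modules. For (2) this is standard. For (1), projective summands of $T_0$ in different degrees belong to different blocks of $A_0$, because $T_0$ is tilting, and $S$ is the sum of their correspondingly shifted tops. Restriction along a surjection of rings is injective on $\Hom$ and on $\Ext^1$.
\end{proof}

Case (1), for Artin algebras $A_1$ and $A_2$, recovers \cite[Theorem 3.1]{HX}.

\section{Examples by quivers with relations}\label{sect4}

Corollary \ref{automatic} suggests the following question.

\medskip
{\bf Question.} Given a tilting datum of basic complexes over a Milnor square of Artin algebras, is $A$ always derived equivalent to some pullback of $B_1$ and $B_2$ over $B_0$?

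\medskip
The first example gives a negative answer. Throughout, $R=k$ is a field and equivalences are $k$-linear. We describe an algebra by its indecomposable projective modules and the maps between them given by the arrows.

\begin{Bsp}\label{ex1}
Let $A_1=A_2$ be the path algebra of
$$P_3\stackrel{b}{\lra}P_2\stackrel{a}{\lra}P_1,$$
and let $\pi_1=\pi_2$ be the projection onto $A_0:=A_1/\langle ab\rangle$. Then $A$ is the path algebra of the quiver with one further arrow $P_3\to P_1$, given by $(ab,0)$.

Over each $A_i$, let $V$ be the cone of $b$, and put $T_i:=P_2\oplus V\oplus P_1$. Every map from $P_3$ to $P_1\oplus P_2$ factors through $b$, and there is no nonzero map in the opposite direction. Also, $P_3\in\thick(T_i)$. Hence $T_i$ is a basic, radical tilting complex, and $T_i\otimes_{A_i}A_0\simeq T_0$ as complexes. All hypotheses of \cite[Theorem 3.1]{HX} hold, except the one on the shape of $T_0$.

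Let $\iota:P_2\to V$ be the inclusion. Over $A_0$, the map $a$ induces $\bar a:V\to P_1$ with $\bar a\iota=a$. Over $A_1$, we have $\Hom(V,P_1)=0$. Thus $\rad(B_0)$ has the basis $\iota,\bar a,a$, while $B_1=B_2$ is spanned by $\iota$, $a$ and the three idempotents. By Theorem \ref{main}, the patching is not tilting.

We claim that \emph{no} subalgebra $\Gamma$ of $B_1\times B_2$ is derived equivalent to $A$. This covers the pullbacks of all pairs of homomorphisms $B_1\to B_0\leftarrow B_2$. The radical of $B_1\times B_2$ has square zero and quotient $k^6$. So $\rad(\Gamma)^2=0$, and $\Gamma/\rad(\Gamma)$ is a product of copies of $k$. Suppose that $\Gamma$ is derived equivalent to $A$. Then it is connected, has three simple modules, and has finite global dimension. As $\rad(\Gamma)^2=0$, its quiver has no oriented cycles. Let $l,m,n$ be the numbers of arrows joining the three pairs of vertices.

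For both $\Gamma$ and $A$, the first Hochschild cohomology group is the space of derivations vanishing on the vertices, modulo a two-dimensional space of inner derivations. Counting the possible images of the arrows gives
$$\dim HH^1(\Gamma)=l^2+m^2+n^2-2,\qquad\dim HH^1(A)=(1+1+2)-2.$$
Hochschild cohomology is a derived invariant (see \cite{Rickard2}). So $l^2+m^2+n^2=4$, and two of $l,m,n$ are zero. This contradicts the connectedness of $\Gamma$.
\end{Bsp}

Next, the exactness of $\bB$ does not suffice in Theorem \ref{main}, even for basic complexes.

\begin{Bsp}\label{ex2}
In Example \ref{ex1}, compose the canonical isomorphism $h_2$ with the automorphism $u:=1+\bar a$ of $T_0$. Then $\eta_2(B_2)=uB_1u^{-1}$. If $e_V$ is the idempotent belonging to $V$, then $ue_Vu^{-1}=e_V+\bar a$. So $\bB$ is now exact, and the patching $T$ satisfies $\Hom(T,T[n])=0$ for all $n\ne0$. However, $B\simeq B_1\cap uB_1u^{-1}$ has the basis $e_{P_2}$, $e_V+e_{P_1}$, $\iota$, $a$. It is the Kronecker algebra, and $|B|=2<3=|A|$. Thus the enlargement in Corollary \ref{completion} is needed.
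\end{Bsp}

The patching may be tilting although neither $\eta_1$ nor $\eta_2$ is surjective, and ``nilpotent'' cannot be replaced by ``zero'' in Theorem \ref{main}(3).

\begin{Bsp}\label{ex3}
Let $A_1$ be given by
$$P_3\stackrel{b}{\lra}P_2\stackrel{a}{\lra}P_1\stackrel{c}{\lra}P_0,\qquad ca=0.$$
Let $A_0:=A_1/\langle ab\rangle$, and let $A_2\subseteq A_0$ be spanned by $a$, $b$ and the four vertices. As in Example \ref{ex1}, the complexes $T_i:=P_2\oplus V\oplus P_1\oplus P_0$ form a tilting datum of basic complexes. Both $\eta_i$ are injective, and the radicals of $B_0$, $B_1$ and $B_2$ have the bases
$$\{\iota,a,\bar a,c\},\qquad\{\iota,a,c\},\qquad\{\iota,a,\bar a\},$$
respectively. Condition (5) holds, so the patching is tilting. Since $c\bar a=0$, the element $c\otimes\bar a$ lies in $J(\bB)$. It is nonzero, as its image spans $(B_1/B)\otimes_B(B_2/B)\simeq k$.
\end{Bsp}

In Example \ref{ex1}, a tilting patching can still be found after changing the $h_i$ and the multiplicities of the summands, by Example \ref{ex2} and Corollary \ref{completion}. The last example shows that this is not always possible.

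\begin{Bsp}\label{ex4}
Add two arrows $x,y:P_3\to P_1$ to the quiver of $A_1$ in Example \ref{ex1}. Let $A_1=A_2$ be the resulting path algebra, and put $A_0:=A_1/\langle ab\rangle$. For $m=1,2$, let $\kappa_m:P_3^m\to P_1^{m+1}$ be the matrix with $x$ on the diagonal, $y$ directly below it, and zeros elsewhere. Over the Kronecker algebra with arrows $x$ and $y$, the cones of $\kappa_1$ and $\kappa_2$ are neighbouring preprojective modules, so their sum is tilting. Over each $A_i$, define
$$V_m:={\rm cone}\Big(\tbinom{\kappa_m}{b\cdot 1_m}:P_3^m\lra P_1^{m+1}\oplus P_2^m\Big),\qquad T_i:=P_2\oplus V_1\oplus V_2.$$

We check that $T_i$ is tilting. A morphism $V_m\to T_i[1]$ is given by a map from $P_3^m$, and it is null-homotopic if this map factors through $b\cdot1_m$. Modulo such maps, $\Hom(T_i,T_i[1])$ is the corresponding group over the Kronecker algebra, which vanishes. Also, $\Hom(T_i,T_i[-1])=0$, since $\Hom(P_1\oplus P_2,P_3)=0$. Finally, $\thick(T_i)$ contains $P_2$ and the cones of $\kappa_1$ and $\kappa_2$, hence also $P_1$ and $P_3$.

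Let $e$ be the idempotent belonging to $P_2$. The radical complex $V_m$ is indecomposable modulo $\langle e\rangle$, and $\Hom(V_m,P_2)=0$. Hence $V_m$ is indecomposable, and all $T_i$ are basic.

We claim that \emph{no presilting complex $W$ over $A$ satisfies $\add(W\otimes_AA_1)=\add(T_1)$}. Suppose that $W$ is such a complex, chosen to be radical. As $A\to A_1$ is surjective with nilpotent kernel, $W$ has the form
$$P_3^q\stackrel{d}{\lra}P_1^p\oplus P_2^r\qquad\mbox{with }q>0\mbox{ and }3/2\le p/q\le2.$$
The vanishing of $\Hom(W,W[1])$ means that every map $P_3^q\to P_1^p\oplus P_2^r$ has the form $df+gd$. This property passes to the quotient $A/AeA$, which is the path algebra with three arrows $P_3\to P_1$, given by $x$, $y$ and $(ab,0)$. Comparing dimensions over this algebra gives $p^2+q^2\ge3pq$. This is impossible for $3/2\le p/q\le2$.
\end{Bsp}

\end{document}
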